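\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,parskip,enumerate,lmodern,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\mathrm{d}}

\title{The asymptotic shape of an infection among heavy-tailed random walks with unequal jump rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study the Kesten--Sidoravicius model on $\Z^d$, $d\ge1$, in which a Poisson field of random walkers passes on an infection upon contact. Healthy and infected particles jump at arbitrary positive rates, and the jump distribution decays like $|x|^{-d-\alpha}$ with $d<\alpha<d+1$. We prove that the region visited by the infection up to time $t$, shrunk by the factor $t^{1/(\alpha-d)}$, converges in law to a random compact set. This set is a ball of a self-similar first-passage model built from a Poisson process. The parameters enter only through an explicit time change, which does not involve the rate of the healthy particles. We obtain the same limit for long-range first-passage percolation in its superlinear phase. The infection is not monotone, and the proof replaces monotonicity by detection and local mixing estimates for mobile Poisson networks, combined with a multiscale analysis of infection paths.

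\bigskip
{\footnotesize\noindent\textbf{AMS-MSC 2020}: Primary: 60K35; Secondary: 60D05, 60F17}
\end{abstract}

\section{Introduction}
Infections in moving populations describe epidemics, the passing of messages in mobile networks and the reaction $A+B\to2B$. In the model of Kesten and Sidoravicius~\cite{KS05}, a Poisson field of particles performs random walks on $\Z^d$. Healthy particles jump at rate $D_A$, infected ones at rate $D_B$, and the infection is transmitted whenever particles share a site. The basic problem is to find the asymptotic shape of the infected region.

For simple random walks with $D_A=D_B$, the region grows linearly and has a deterministic shape~\cite{KS05,KS08}. The case $D_A\neq D_B$ was left open. There, infecting a particle changes its trajectory, so an additional infection can slow the epidemic down and subadditivity is lost. Dauvergne and Sly~\cite{DS} proved that the growth is still linear. To our knowledge, the asymptotic shape for unequal rates has not been found for any jump distribution in dimension $d\ge2$.

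For \emph{heavy-tailed} jumps, even the speed of the front has been debated. The mean-field equation has exponentially accelerating fronts~\cite{CR}. Brockmann and Hufnagel~\cite{BH} argued that fluctuations reduce this to a constant speed in a particle system of L\'evy flights, while Hallatschek and Fisher~\cite{HF} predicted power-law growth for a range of tail exponents. The closest rigorous work is that of Chatterjee and Dey~\cite{CD} on long-range first-passage percolation. For rates $|x|^{-d-\alpha}$ with $d<\alpha<d+1$, they show that the radius at time $t$ is $t^{1/(\alpha-d)+o(1)}$. We know of no limit theorem in this phase. Angel, Hermon and Shi~\cite{AHS} study heavy-tailed jumps in the frog model, where healthy particles do not move.

Here we solve the shape problem for $d<\alpha<d+1$, in every dimension, at every density and for all positive rates $D_A,D_B$. The shape turns out to be random and universal. Our starting point is the work of Gracar, Jahnel, L\"uchtrath and Vu~\cite{GJLV} on mobile networks with $\alpha$-stable nodes, which builds on~\cite{PSSS}. It rests on two principles. First, avoiding a Poisson cloud is a void event whose probability can be bounded uniformly in the motion of the target. Second, a configuration that populates all small boxes soon acts like a fresh Poisson cloud. We show that these principles can take the place of monotonicity.

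Section~\ref{sec:setting} introduces the model and the limit, states the results and discusses the method. Section~\ref{sec:proofs} contains the proofs.

\section{Setting and main results}\label{sec:setting}
Fix $d\ge1$ and $\theta\in(0,1)$, and put $\alpha=d+\theta$. Let $J$ be a symmetric, strictly positive probability distribution on $\Z^d\setminus\{o\}$ such that, for some $c_J>0$,
\[
J(x)\sim c_J|x|^{-d-\alpha}\qquad\text{as }|x|\to\infty.
\]
All walks below run in continuous time and have jump distribution $J$. Fix also $\lambda,D_A,D_B>0$.

At time $0$ the sites carry independent Poisson($\lambda$) numbers of particles, labelled by $i\ge1$. Particle $i$ is equipped with two independent walks: $Y^i$ has rate $D_A$ and starts at the site of the particle, and $Z^i$ has rate $D_B$ and starts at $o$. Thus, $\{(Y^i,Z^i)\}_{i\ge1}$ is a Poisson process. If $\sigma_i$ denotes its \emph{infection time}, then the position of the particle is
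\[
X^i_t:=\begin{cases}Y^i_t,& t<\sigma_i,\\ Y^i_{\sigma_i}+Z^i_{t-\sigma_i},& t\ge\sigma_i.\end{cases}
\]
An additional particle $0$, with $\sigma_0=0$ and $X^0=Z^0$, starts the infection. For $i\ge1$, $\sigma_i$ is the first time at which $Y^i$ shares a site with an infected particle. This defines the process recursively, and we will see that it does not explode. The objects of interest are
\[
T(x):=\inf\{t\ge0\colon\text{an infected particle is at $x$ at time $t$}\},\qquad \cI_t:=\{x\in\Z^d\colon T(x)\le t\}.
\]

\subsection{The limiting growth model}
Let $\Xi$ be a Poisson process on $\{(x,y,w)\in\R^d\times\R^d\times[0,\infty)\colon x\ne y\}$ with intensity
\[
|x-y|^{-2d-\theta}\,\dx x\,\dx y\,\dx w.
\]
We call a point $e=(x,y,w)$ an \emph{edge} from $x$ to $y$, of \emph{length} $|e|=|x-y|$ and \emph{weight} $w$. A \emph{chain} $\pi$ to $z\in\R^d$ is a sequence of $k\ge0$ distinct edges $e_i=(x_i,y_i,w_i)$. With $y_0=o$ and $x_{k+1}=z$, its \emph{gaps} are the segments from $y_i$ to $x_{i+1}$, and we set
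\[
W(\pi):=\sum_{i=1}^kw_i,\qquad G(\pi):=\sum_{i=0}^k|x_{i+1}-y_i|.
\]
The limiting passage time and its unit ball are
\[
\cT(z):=\lim_{\eps\downarrow0}\,\inf\{W(\pi)\colon\pi\text{ is a chain to $z$ with }G(\pi)\le\eps\},\qquad\cB:=\{z\colon\cT(z)\le1\}.
\]

\begin{theorem}[The limit]\label{thm:limit}
Almost surely, $\cT$ is finite and continuous, vanishes only at $o$ and tends to infinity at infinity. Its law is rotation invariant, and $\cT(s\,\cdot)$ has the law of $s^\theta\cT$ for every $s>0$. The compact set $\cB$ is not deterministic.
\end{theorem}

\subsection{The infected region}
Put $\beta:=\lambda D_Bc_J$ and, for real $n\ge1$ and $z\in\R^d$,
\[
T_n(z):=\beta n^{-\theta}\,T(\lfloor nz\rfloor).
\]

\begin{theorem}[Asymptotic shape]\label{thm:main}
Let $d\ge1$, $d<\alpha<d+1$ and $\lambda,D_A,D_B>0$.
\begin{enumerate}[(i)]
\item As $n\to\infty$, $T_n$ converges in law to $\cT$ with respect to locally uniform convergence.
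\item As $t\to\infty$, $(\beta t)^{-1/\theta}\cI_t$ converges in law to $\cB$ with respect to the Hausdorff distance.
\end{enumerate}
\end{theorem}

\begin{remark}
For $d=1$ the walks are attracted to an $\alpha$-stable process with $1<\alpha<2$. For $d\ge2$ they have finite variance, and the infection is nevertheless superlinear.
\end{remark}

The proof, given in Section~\ref{sec:main}, uses the following detection estimate twice. It is a discrete and marked form of~\cite[Lemmas~2.3 and~3.3]{GJLV}. Here and below, $\nu:=\min\{\alpha,2\}\in(1,2]$.

\begin{lemma}[Detection]\label{lem:detect}
Let $\{S^j\}$ be independent, independently marked walks, all of rate $D_A$ or all of rate $D_B$, whose starting points are deterministic or form a Poisson process. Let $(g_k)$ be a deterministic sequence of sites, indexed by $\tau$ consecutive positive integers. Let $\bar N$ be the number of pairs $(j,k)$ with $S^j_k=g_k$. Let $N$ count those among them that satisfy a further condition, depending only on $k$, $S^j$ and its mark. If $0<\E\bar N<\infty$, then
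\[
\P(N=0)\le\exp\big(-c\,\tau^{1/\nu-1}(\E N)^2/\E\bar N\big),
\]
where $c>0$ depends only on $J$ and the rate.
\end{lemma}

\subsection{Long-range first-passage percolation}
Give the pairs $\{x,y\}\subset\Z^d$ independent exponential weights of rate $J(x-y)$, and let $T^{\rm fpp}(x)$ be the infimum of the total weights of paths from $o$ to $x$. The next result refines the growth exponent of~\cite{CD} to a scaling limit.

\begin{theorem}[First-passage percolation]\label{thm:fpp}
Theorem~\ref{thm:main} also holds with $T$ replaced by $T^{\rm fpp}$ and $\beta$ replaced by $c_J$.
\end{theorem}

\subsection{Discussion and outlook}
A region of diameter $n$ contains of order $n^d$ particles, and together they make jumps of length of order $n$ at rate $n^{-\theta}$. This explains the time scale $n^\theta$. During such a time a typical particle hardly moves on the scale $n$. The rare long jumps of the paths $Z^i$ therefore become the edges of $\Xi$, and the weight of an edge is the delay between the infection of a particle and its jump.

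Two things need proof. The first is that the infection, once it reaches a region, quickly catches the particles there. The paths $Y^i$ remain an equilibrium Poisson system whatever the infection does, so an infected particle soon meets one of them. Its owner may have been infected earlier and be elsewhere by now. We therefore only look for particles whose past $Y^i$ stays close to the meeting point and whose $Z^i$ moves in a desired direction. Such a particle is useful whenever it was infected. This populates all small boxes, and local mixing does the rest. The second is that the smallest scales leave no trace in the limit. This follows from a pigeonhole argument over scales.

Several ingredients are borrowed. The first-moment count of lines of descent goes back to~\cite{KS05}, and the conditional Poisson structure of the healthy particles is used in~\cite{DS}. Hierarchies of long edges and self-bounding inequalities for the growth appear in~\cite{Biskup,CD}. From the mixing theorem~\cite[Theorem~3.15]{GJLV} we take the underlying lower bound on sums of heat kernels, but we do not need its coupling. A scaling limit for a different long-range metric, that of critical long-range percolation, is constructed in~\cite{DFH}.

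Our method needs the long jumps to dominate. It does not settle the shape problem with unequal rates for simple random walks, or more generally for $\alpha\ge d+1$. For $\alpha\le d$, the results of~\cite{CD} suggest faster than polynomial growth, which we do not treat.

\section{Proofs}\label{sec:proofs}
Constants $c,C\in(0,\infty)$ may change from line to line. We write $B_r(x)$ for the closed Euclidean ball and $B_r=B_r(o)$. \emph{With high probability} means with probability tending to one as $n\to\infty$. For the Mecke formula we refer to~\cite[Chapter~4]{LP}.

\subsection{Prerequisite results on the particle system}
Let $S$ be a walk from $o$ of rate $D_A$ or $D_B$. Note that $\alpha\ne2$. The variables $k^{-1/\nu}S_k$ converge to a symmetric stable law if $d=1$ and to a non-degenerate Gaussian law if $d\ge2$. In both cases the limit has a continuous positive density. The local limit theorem, see~\cite[Chapter~4]{IL} and~\cite[Chapter~2]{LL}, gives for each fixed $C_1$ and all large integers $k$
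\begin{equation}\label{eq:llt}
\sup_x\P(S_k=x)\le Ck^{-d/\nu},\qquad\inf_{|x|\le C_1k^{1/\nu}}\P(S_k=x)\ge c(C_1)k^{-d/\nu}.
\end{equation}
Removing the jumps longer than $r$ and applying Doob's inequality to the remainder yields
\begin{equation}\label{eq:max}
\P\Big(\sup_{u\le t}|S_u|>r\Big)\le Ctr^{-\nu},\qquad r\ge1,\ t>0.
\end{equation}
The paths $Y^i$ form a stationary and reversible system, and $\sum_h|h|J(h)<\infty$. Count the paths that start in a ball or jump into it. This shows that the number of paths $Y^i$ that visit a given ball of radius $r\ge1$ during a given time interval of length $t$ is Poisson with mean at most
\begin{equation}\label{eq:flux}
C(r^d+tr^{d-1}).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:detect}]
Let $N_j\le\bar N_j$ be the contributions of the $j$-th walk. By the Markov property and~\eqref{eq:llt},
\[
\E\bar N_j^2\le2\,\E\bar N_j\sum_{k=0}^\tau\sup_x\P(S_k=x)\le C\tau^{1-1/\nu}\,\E\bar N_j.
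\]
The Cauchy--Schwarz inequality gives $\sum_j\P(N_j>0)\ge(\E N)^2/\sum_j\E\bar N_j^2$, and independence gives $\P(N=0)\le\exp(-\sum_j\P(N_j>0))$. In the Poisson case, the sums become integrals against the intensity measure and the last bound is the void probability.
\end{proof}

Let $\cG_t$ be generated by the trajectories on $[0,t]$ of the particles infected by time $t$.

\begin{lemma}[Healthy particles]\label{lem:healthy}
Let $s$ be a finite stopping time of $(\cG_t)$. Given $\cG_s$, the paths $(Y^j_{s+u})_{u\ge0}$ of the particles that are healthy at time $s$ form a Poisson system of walks with at most $\lambda$ particles per site on average. The future increments of the infected particles are independent walks of rate $D_B$, independent of this system.
\end{lemma}
\begin{proof}
Let $s$ be deterministic. Adding or deleting particles whose paths $Y^j$ avoid the infected particles during $[0,s]$ does not change the infection up to time $s$. By the multivariate Mecke formula, the healthy particles therefore form, given $\cG_s$, the original Poisson process restricted to such paths. The restriction concerns only times up to $s$, so the claim follows from stationarity and the Markov property. General stopping times are approximated from above by discrete ones.
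\end{proof}

In particular, a jump of an infected particle infects on average at most $\lambda$ particles, and healthy particles jump onto a given infected particle at rate at most $\lambda D_A$. Each particle $i\ge1$ that gets infected has a \emph{parent}, the particle that infected it, with ties resolved in favour of the earliest infected. A \emph{root} is a finite stopping time $s$ together with a $\cG_s$-measurable choice of an infected particle. A \emph{line} from this root follows that particle from time $s$ on and may, at any later infection caused by the particle it currently follows, switch to the child.

Give the root particle mass one, multiply the mass of a particle by $\mathrm e$ whenever it jumps, and let children inherit the current mass of their parent. By Lemma~\ref{lem:healthy},
\begin{equation}\label{eq:mass}
\E[\text{total mass at time }s+t\mid\cG_s]\le\mathrm e^{Ct}.
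\end{equation}
These arguments apply to the process stopped after finitely many infections, so~\eqref{eq:mass} also rules out explosion.

\subsection{Proofs for truncated jumps}
For a root at time $s$ and $L\ge1$, call a line \emph{$L$-short} as long as it has made no jump longer than $L$. Let $F_L(t)$ be the largest distance from the position of the root reached by an $L$-short line up to time $s+t$. Let $M_L(t)$ be the smallest constant that bounds $\E[\mathrm e^{F_L(t)/L}\mid\cG_s]$ almost surely for all roots.

\begin{prop}[Truncated speed]\label{prop:speed}
There is $A<\infty$ such that $M_L(t)\le4\exp(AL^{-\theta}t)$ for all $L\ge1$ and $t\ge0$.
\end{prop}
\begin{proof}
By~\eqref{eq:mass}, $M_L(t)\le\mathrm e^{Ct}$ for all $L$. This proves the claim for $L\in[1,2]$ if $A$ is large. We now pass from $L$ to $2L$.

Let $N_L(t)$ be the number of particles on $L$-short lines at time $s+t$. Apart from the root, each of them was healthy at time $s$ and was infected within distance $F_L(t)$ of the root. Fix $\zeta\in(1/2,2^{-\theta})$. We split according to the event $(k-1)L\le F_L(t)<kL$, whose probability is at most $M_L(t)\mathrm e^{1-k}$. On this event, $N_L(t)-1$ is bounded by a Poisson variable of mean at most $C(kL)^d(1+t/L)$, by Lemma~\ref{lem:healthy} and~\eqref{eq:flux}. H\"older's inequality gives
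\[
\E\big[N_L(t)\mathrm e^{F_L(t)/(2L)}\mid\cG_s\big]\le C\sum_{k\ge1}\mathrm e^{k/2}(kL)^d(1+t/L)\big(M_L(t)\mathrm e^{1-k}\big)^\zeta\le CL^d(1+t/L)M_L(t)^\zeta.
\]
A $2L$-short line is either $L$-short or has a first jump with length in $(L,2L]$. Each particle makes such jumps at rate at most $CL^{-\alpha}$. Afterwards, the line continues from a new root, which is the jumping particle or one of the particles infected by that jump. There are on average at most $1+\lambda$ such roots. Bounding the maximum over lines by a sum and using Jensen's inequality for the first term, we obtain
\[
M_{2L}(t)\le M_L(t)^{1/2}+CL^{-\theta}\int_0^t(1+u/L)M_L(u)^\zeta M_{2L}(t-u)\,\dx u.
\]
Let $\Gamma=\sup_{u\le t}\exp(-A(2L)^{-\theta}u)M_{2L}(u)$, which is finite. The induction hypothesis and $2^{-\theta}>1/2$ give
\[
\Gamma\le2+C\Gamma L^{-\theta}\int_0^\infty(1+u/L)\exp\big(-(2^{-\theta}-\zeta)AL^{-\theta}u\big)\,\dx u\le2+C\Gamma(A^{-1}+A^{-2}).
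\]
As $C$ depends on neither $L$ nor $A$, we get $\Gamma\le4$ for large $A$.
\end{proof}

\begin{corollary}[Confinement]\label{cor:confine}
For $t\ge1$ and $R\ge3$, the probability that an infected particle leaves $B_{Rt^{1/\theta}}$ by time $t$ is at most $CR^{-\theta}(\log R)^\alpha$.
\end{corollary}
\begin{proof}
Put $r=Rt^{1/\theta}$ and $L=r/\log R$. There are on average $1+\lambda$ roots at time $0$. By Proposition~\ref{prop:speed}, an $L$-short line from one of them leaves $B_r$ by time $t$ with probability at most $C/R$. If this does not happen, an exit requires a jump longer than $L$ in $Z^i$ during $[0,t]$, where $i=0$ or $Y^i$ visits $B_r$ during $[0,t]$. By~\eqref{eq:flux}, the expected number of such jumps is at most $Cr^dtL^{-\alpha}=CR^{-\theta}(\log R)^\alpha$.
\end{proof}

\subsection{Proofs for chains}
Write $r_j=2^{-j}$. We first show that a chain with many edges must have large gaps or large weights.

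\begin{lemma}[Number of edges]\label{lem:chains}
There are a constant $C_0$ and an almost surely finite $j_0$ such that the following holds for all $j\ge j_0$ and all integers $1\le p\le j^3$. Every chain $\pi$ of $k$ edges, all longer than $r_j$, satisfies
\[
k\le\frac{G(\pi)}{pr_j}+C_0p^dr_j^{1-\theta}\sum_{i=1}^k\frac{w_i}{|e_i|}+j.
\]
\end{lemma}
\begin{proof}
Let $r=r_j$. We sum over all finite sequences of distinct edges longer than $r$. By the Mecke formula,
\[
\E\sum\prod_{i=1}^k\exp\Big(1-\frac{|x_i-y_{i-1}|}{pr}-C_0p^dr^{1-\theta}\frac{w_i}{|e_i|}\Big)=\sum_{k\ge0}I^k,
\]
where
\[
I=\mathrm e\int_{\R^d}\mathrm e^{-|x|/(pr)}\dx x\int_{|h|>r}\frac{|h|^{1-2d-\theta}}{C_0p^dr^{1-\theta}}\,\dx h=\frac{C}{C_0}.
\]
Choose $C_0$ such that $I\le1/2$. By Markov's inequality, the claim fails for a given pair $(j,p)$ with probability at most $2\mathrm e^{-j}$. The Borel--Cantelli lemma concludes the proof.
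\end{proof}

Call a function $u\colon\R^d\to[0,\infty)$ \emph{admissible} if
\begin{enumerate}[(A1)]
\item $u(o)=0$ and $u(z)\to\infty$ as $|z|\to\infty$;
\item $u(y)\le u(x)+w$ for every $(x,y,w)\in\Xi$;
\item on every compact set, $|u(x)-u(y)|\le C_u|x-y|^\theta\log(1/|x-y|)$ for $0<|x-y|\le1/2$, with a finite constant $C_u$ that may depend on the set.
\end{enumerate}

\begin{prop}[Small gaps are cheap]\label{prop:rigid}
Almost surely, for every admissible $u$ and all $W_0,\eta>0$, there is $\eps>0$ such that $u(z)\le W(\pi)+\eta$ for every $z$ and every chain $\pi$ to $z$ with $W(\pi)\le W_0$ and $G(\pi)\le\eps$. In particular, $u\le\cT$.
\end{prop}
\begin{proof}
Let $W(\pi)\le W_0$. Let $\pi_j$ be the chain obtained from $\pi$ by keeping only the edges longer than $r_j$, let $k_j$ be their number and put $G_j=G(\pi_j)$. Then $G_j=G(\pi)$ for large $j$, and the triangle inequality gives
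\begin{equation}\label{eq:triangle}
G_{j-1}\le G_j+2r_jk_j.
\end{equation}
In this proof, constants may depend on $W_0$ but not on $\pi$, $j_0$, $j_1$ or $m$.

\paragraph{Step 1: A rough bound.}
Lemma~\ref{lem:chains} with $p=j^3$ turns~\eqref{eq:triangle} into $G_{j-1}\le(1+2j^{-3})G_j+Cj^{3d}r_j^{1-\theta}$. Hence,
\begin{equation}\label{eq:rough}
G_m\le C\big(G(\pi)+m^{3d}r_m^{1-\theta}\big),\qquad m\ge j_0.
\end{equation}

\paragraph{Step 2: Summation over scales.}
Put $\mathsf g_j=r_j^{\theta-1}G_j$ and $\mathsf k_j=r_j^\theta k_j$. Fix an integer $p$ with $q:=2^{\theta-1}+2/p<1$, and increase $j_0$ so that $j_0\ge p$. For $j\ge j_0$, Lemma~\ref{lem:chains} gives
\[
\mathsf k_j\le\mathsf g_j/p+f_j,\qquad f_j:=C_0p^d\sum_{i\colon|e_i|>r_j}\frac{w_ir_j}{|e_i|}+jr_j^\theta.
\]
Each weight is multiplied by a geometric sequence, so $\sum_jf_j\le C$. By~\eqref{eq:triangle}, $\mathsf g_{j-1}\le q\mathsf g_j+2f_j$. Suppose that $m>j_1>j_0$ and $G(\pi)\le r_m^{1-\theta}$. Then $\mathsf g_m\le Cm^{3d}$ by~\eqref{eq:rough}, and iterating downwards from $m$ yields
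\[
\sum_{j=j_0}^{j_1}(\mathsf g_j+\mathsf k_j)\le C\big(q^{m-j_1}m^{3d}+1\big).
\]

\paragraph{Step 3: Choice of a good scale.}
Let $\eta'>0$ be small. Increase $j_0$ so that $jr_j^\theta\le\eta'$ for $j\ge j_0$. Choose $j_1$ with $\sum_{j=j_0}^{j_1}1/j\ge1/\eta'$, then $m>j_1$ with $q^{m-j_1}m^{3d}\le1$, and set $\eps=r_m^{1-\theta}$. If $G(\pi)\le\eps$, Step~2 provides $j\in[j_0,j_1]$ with $j(\mathsf g_j+\mathsf k_j)\le C\eta'$. In particular, $G_j\le1$.

Let $C_u$ be the constant in (A3) for the closed $1$-neighbourhood of the compact set $\{u\le W_0+1\}$. Cut the gaps of $\pi_j$ into at most $G_j/r_j+k_j+1$ pieces of length at most $r_j$, and follow $\pi_j$ from $o$. Along the edges, $u$ increases by at most $W(\pi)$ in total. As long as each gap starts in $\{u\le W_0+1\}$, the gaps contribute at most
\[
CC_u\,j(\mathsf g_j+\mathsf k_j+r_j^\theta)\le CC_u\eta'.
\]
Take $\eta'$ so small that this is less than $\min\{\eta,1\}$. By induction along the chain, every gap then does start in that set, and $u(z)\le W(\pi)+\eta$.
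\end{proof}

\subsection{Proof of the asymptotic shape}\label{sec:main}
Fix exponents $b\in(\theta/\nu,\theta)$ and $\theta'\in(\theta,\min\{1,b\nu\})$, and put
\[
\ell=n^b,\qquad H=n^{\theta'}.
\]
By~\eqref{eq:max}, a walk stays within distance $\ell$ of its starting point during $[0,H]$ with high probability. The next result is our substitute for monotonicity. It provides a regularised infection time $T^*$.

\begin{prop}[Filling]\label{prop:fill}
There is $\gamma>0$ such that, with $\Delta=n^{\theta-\gamma}$, there is a random function $T^*\colon\R^d\to[0,\infty]$ that has the following properties with high probability.
\begin{enumerate}[(i)]
\item $T^*(z)\le T^*(z')+\Delta|z-z'|/\ell$ for all $z,z'$.
\item If a particle is infected by time $t\le n$ and stays in $B_{2\ell}(z)$ during $[t,t+\Delta]$, then $T^*(z)\le t+\Delta$.
\item If $z\in\Z^d$ and $T^*(z)\le n$, then $T(z)\le T^*(z)+\Delta$. Moreover, $\sigma_i\le T^*(z)+\Delta$ for every $i\ge1$ such that $Y^i$ stays in $B_\ell(z)$ during $[0,T^*(z)+\Delta]$.
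\end{enumerate}
\end{prop}

We postpone the proof to Section~\ref{sec:fill} and first derive the main results.

\begin{proof}[Proof of Theorems~\ref{thm:limit} and~\ref{thm:main}]
We read off edges from the particles, show that the limit points of $T^*$ are admissible, and compare them with the actual infection paths.

\paragraph{Step 1: The edges.}
Call a particle $i\ge1$ \emph{nice} with data $(x,h,s)$ if $Y^i$ starts at $x$ and stays in $B_\ell(x)$ during $[0,H]$, the path $Z^i$ makes a jump $h$ with $|h|>2\ell$ at time $s\le H/2$, and $Z^i$ with this jump deleted stays in $B_\ell$ during $[0,H]$. The data are unique, since all other jumps of $Z^i$ in $[0,H]$ have length at most $2\ell$. By the mapping theorem and the Mecke formula for the jumps of $Z^i$, the data form a Poisson process with intensity $\kappa_n\lambda D_BJ(h)\,\dx s$ on $\{|h|>2\ell,\ s\le H/2\}$, where $\kappa_n\to1$. Let $\Xi_n$ consist of the points
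\[
\big(x/n,\ (x+h)/n,\ \beta s/n^\theta\big).
\]
Its intensity converges vaguely to that of $\Xi$, so $\Xi_n$ converges in law to $\Xi$.

On the event of Proposition~\ref{prop:fill}, put $u_n(z)=\beta n^{-\theta}\min\{T^*(nz),H/2\}$, and put $u_n=0$ otherwise. Consider a nice particle with $T^*(x)<H/2$. By (iii), it is infected by time $T^*(x)+\Delta$. It jumps $s$ time units after its infection and then stays in $B_{2\ell}(x+h)$ for at least time $\Delta$. By (ii), $T^*(x+h)\le T^*(x)+s+2\Delta$. Together with (i), this gives
\begin{equation}\label{eq:un}
|u_n(z)-u_n(z')|\le\beta n^{-\gamma}\frac{n|z-z'|}{\ell},\qquad u_n(y)\le u_n(x)+w+2\beta n^{-\gamma}\quad\text{for }(x,y,w)\in\Xi_n.
\end{equation}
Applying (ii) to particle $0$ shows that $u_n(o)\to0$ in probability.

\paragraph{Step 2: Tightness.}
Fix $\rho\in(0,1/4)$ with $3\rho^\theta<1$ and $\log3/\log(1/\rho)<\gamma/2$, and fix $R>0$. Let $j_n$ be the largest $j$ with $\rho^j>3\ell/n$. For $0\le j<j_n$, tile $\R^d$ by cubes of diameter $\rho^{j+1}$. Consider the ordered pairs $(Q,Q')$ of cubes that meet $B_{R+2}$ and have distance between $\rho^{j+1}$ and $\rho^j$. There are at most $C\rho^{-dj}$ of them. For fixed $\xi>0$ and large $n$, the number of edges of $\Xi_n$ from $Q$ to $Q'$ with weight at most $\xi(j+1)\rho^{j\theta}$ is Poisson with mean at least $c\xi(j+1)$. Hence, every pair at every level has such an edge, except on an event whose probability is small for large $\xi$, uniformly in large $n$.

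Let $\omega_j$ be the supremum of $u_n(y)-u_n(x)$ over $x,y\in B_{R+\rho+\dots+\rho^j}$ with $|x-y|\le\rho^j$. If $|x-y|\le3\rho^{j+1}$, we cut the segment from $x$ to $y$ into three. Otherwise, we use the edge between the cubes containing $x$ and $y$. By~\eqref{eq:un},
\[
\omega_j\le3\omega_{j+1}+\xi(j+1)\rho^{j\theta}+Cn^{-\gamma}\quad(j<j_n),\qquad\omega_j\le Cn^{-\gamma}\quad(j\ge j_n).
\]
Since $3^{j_n}\le n^{\gamma/2}$, iteration gives $\omega_j\le C\xi(j+1)\rho^{j\theta}+Cn^{-\gamma/2}$ for all $j$. Thus, $(u_n)$ is tight in $C(\R^d)$ and every limit point satisfies (A3).

Take a subsequence along which $(u_n,\Xi_n)$ converges in law. By Skorokhod's theorem, we may realise the particle systems on one probability space such that $(u_n,\Xi_n)\to(u,\Xi)$ almost surely. From now on, $n$ runs through this subsequence. Then $u(o)=0$, and (A2) follows from~\eqref{eq:un}. The truncation at $H/2$ is inactive on compact sets with high probability, so Proposition~\ref{prop:fill}(iii) yields
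\begin{equation}\label{eq:upper}
\sup_{B_R}(T_n-u)^+\to0\quad\text{in probability, for every }R.
\end{equation}
With Corollary~\ref{cor:confine}, this shows that $u(z)\to\infty$ as $|z|\to\infty$. So $u$ is admissible.

\paragraph{Step 3: Infection paths are chains.}
Fix $t_0,\eps>0$. We claim that, for large $n$, with probability at least $1-\eps$,
\begin{equation}\label{eq:lower}
\text{every $z$ with $T_n(z)\le t_0$ has a chain $\pi$ in $\Xi$ with }W(\pi)\le T_n(z)+\eps,\quad G(\pi)\le\eps.
\end{equation}
Put $t_1=t_0n^\theta/\beta$. By Corollary~\ref{cor:confine}, we can choose $R$ such that the infection stays in $B_{Rn}$ until time $t_1$ with probability at least $1-\eps/2$. Let $r=2^{-m}$ with $m$ large, and call a jump \emph{long} if it is longer than $rn$. Constants may now depend on $t_0$ and $R$, but not on $m$ or $n$.

Consider the particles whose path $Y^i$ visits $B_{Rn}$ during $[0,t_1]$. Their expected number is at most $Cn^d$, so their paths $Z^i$ make on average at most $Cr^{-\alpha}$ long jumps during $[0,t_1]$. Among these particles, on average $o(n^d)$ have a path $Y^i$ that moves further than $\ell$ from its start during $[0,H]$. Indeed, for those starting in $B_{Rn}$ this follows from~\eqref{eq:max}, and only $O(t_1n^{d-1})$ enter from outside. By the Mecke formula and~\eqref{eq:max}, with high probability each of the long jumps above is therefore the distinguished jump of a nice particle. With high probability, particle $0$ makes no long jump before $t_1$.

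Next, consider the roots at time $0$ and the roots created by long jumps of infected particles before time $t_1$ and before the infection leaves $B_{Rn}$. Their expected number is at most $Cr^{-\alpha}$. Apply Proposition~\ref{prop:speed} and Markov's inequality at the multiples of $(rn)^\theta$. Outside an event of probability $Cr^{-\alpha-\theta}\mathrm e^{-m^2}$, all these roots satisfy
\begin{equation}\label{eq:reach}
F_{rn}(t)\le A(rn)^{1-\theta}t+(A+m^2)rn,\qquad t\le t_1.
\end{equation}

Now let $T_n(z)\le t_0$, and take the line from time $0$ that leads to the first infected visitor of $\lfloor nz\rfloor$. Its $k$ long jumps belong to distinct nice particles and define distinct edges of $\Xi_n$. The line follows each of these particles from its infection at least until its long jump. Hence, the weights add up to at most $T_n(z)$. The actual endpoints of each jump are within distance $2\ell$ of the points $x$ and $x+h$ given by its data. Between long jumps, \eqref{eq:reach} applies.

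All these edges have endpoints in $B_{R+1}$, length greater than $r$ and weight at most $t_0$. For fixed $m$, the finitely many edges of $\Xi_n$ of this kind converge to those of $\Xi$. For large $n$, we thus obtain a chain $\pi$ to $z$ in $\Xi$, with $k$ edges longer than $r$, such that
\[
W(\pi)\le T_n(z)+\eps,\qquad G(\pi)\le Cr^{1-\theta}+C(k+1)m^2r.
\]
On $\{j_0\le m\}$, Lemma~\ref{lem:chains} with $p=m^3$ gives $kr\le G(\pi)/m^3+Cm^{3d}r^{1-\theta}$. For large $m$, the two bounds imply $G(\pi)\le Cm^{3d+2}r^{1-\theta}\le\eps$. Choosing first $m$ and then $n$ large proves~\eqref{eq:lower}.

\paragraph{Step 4: Identification of the limit.}
Proposition~\ref{prop:rigid}, applied to the chains in~\eqref{eq:lower} with $t_0$ large and $\eps$ small, shows that $\sup_{B_R}(u-T_n)^+\to0$ in probability. By~\eqref{eq:upper}, $T_n\to u$ locally uniformly in probability.

Using~\eqref{eq:lower} once more, we see that, with probability at least $1-2\eps$, every $z\in B_R$ with $u(z)<t_0-1$ has a chain with $W(\pi)\le u(z)+2\eps$ and $G(\pi)\le\eps$. Taking $\eps=2^{-i}$ and using the Borel--Cantelli lemma, we get $\cT\le u$ everywhere. Proposition~\ref{prop:rigid} gives the reverse inequality. Hence, $u=\cT$ almost surely. The limit does not depend on the subsequence, which proves Theorem~\ref{thm:main}(i). It also shows that $\cT$ is admissible.

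\paragraph{Step 5: The shape.}
The law of $\Xi$ is invariant under rotations and under $(x,y,w)\mapsto(sx,sy,s^\theta w)$. This gives the invariance properties of $\cT$. In particular, $\{\cT\le t\}$ has the law of $t^{1/\theta}\cB$, and letting $t\downarrow0$ shows that $\cT$ vanishes only at $o$. Adding an edge can only decrease $\cT$, and $\{\cT\le1/2\}$ contains a neighbourhood of $o$. By the Mecke formula, for every $R$ there is thus, with positive probability, an edge of weight at most $1/2$ from this set to the complement of $B_R$. So $\cB$ is compact but lies in no deterministic ball. This proves Theorem~\ref{thm:limit}.

The increasing family of compact sets $\{\cT\le t\}$ has at most countably many discontinuities in the Hausdorff distance. By scaling and Fubini's theorem, $t=1$ is almost surely not one of them. By Step~4 and Corollary~\ref{cor:confine}, for every $\eps>0$, with high probability,
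\[
\{\cT\le1-\eps\}\subset\{T_n\le1\}\subset\{\cT\le1+\eps\}.
\]
Taking $n=(\beta t)^{1/\theta}$ proves Theorem~\ref{thm:main}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpp}]
By lack of memory, $T^{\rm fpp}$ has the law of the arrival times in the following growth process. Take independent Poisson processes $\mathcal N_{x,y}$ on $[0,\infty)$ of rate $J(y-x)$. Once $x$ is reached, it fires at $y$ after each delay $s\in\mathcal N_{x,y}$, and a site is reached when it is first fired at. The origin is reached at time $0$.

Lines are now sequences of sites, each reached from the previous one, and their steps play the role of jumps. Each site fires at total rate one, so~\eqref{eq:mass} holds by comparison with a Yule process. A ball of radius $r\ge1$ contains at most $Cr^d$ sites, and each step creates one root. With these facts in place of Lemma~\ref{lem:healthy} and~\eqref{eq:flux}, the proofs of Proposition~\ref{prop:speed} and Corollary~\ref{cor:confine} are unchanged.

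Let $\Xi_n$ consist of the points $(x/n,y/n,c_Js/n^\theta)$ with $s\in\mathcal N_{x,y}$, and let $u_n$ be the multilinear interpolation of $x/n\mapsto c_Jn^{-\theta}T^{\rm fpp}(x)$. The second inequality in~\eqref{eq:un} holds by construction. With high probability, the first delays between all nearest neighbours in $B_{n^2}$ are at most $(\log n)^2$. This gives the first inequality in~\eqref{eq:un} on compact sets for any $\gamma<\theta-b$, and it gives~\eqref{eq:upper}. Every long step of a line is an edge of $\Xi_n$, whose weight is the rescaled time that the line spends at its starting site. Steps~2--5 above therefore apply, without the need to discuss nice particles.
\end{proof}

\subsection{Proof of the filling}\label{sec:fill}
\begin{proof}[Proof of Proposition~\ref{prop:fill}]
Choose $\chi\in(1/\nu,1)$ with $b\chi\nu<\theta$. For a large constant $K$ and a small $\delta>0$, put
\[
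\tau=\lceil n^\delta\rceil,\qquad a=K\tau^{1/\nu},\qquad\varrho=\tau\ell^\chi,\qquad\tau'=\lceil\varrho^\nu\rceil.
\]
We choose $\delta$ and $\gamma$ so small that, for large $n$,
\begin{equation}\label{eq:par}
\varrho\le\ell,\qquad\varrho a^{-d}\ge n^\delta,\qquad20\ell\tau+2\tau'\le\Delta.
\end{equation}
By Corollary~\ref{cor:confine}, with high probability all infected particles stay in $B_{n^{3/\theta}}$ until time $n^2$. We work on this event, so that all union bounds below involve polynomially many terms.

\paragraph{Step 1: Relays.}
Call a path $S$ \emph{tame} if $|S_u-S_0|\le a(1+u/\tau)^\chi$ for all $u\ge0$ in its domain. By~\eqref{eq:max}, a walk fails to be tame with probability at most
\[
\sum_{i\ge0}C2^{i+1}\tau(a2^{i\chi})^{-\nu}\le CK^{-\nu},
\]
and we fix $K\ge1$ such that this is at most $1/2$. A particle $j\ge1$ is a \emph{relay} if $(Z^j_{\tau+u})_{u\ge0}$ is tame. If it is ever infected, its \emph{relay point} is $(X^j_{\sigma_j+\tau},\sigma_j+\tau)$. Define
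\[
\Psi_z(x,t):=t+\frac\tau a|x-z|,\qquad T^*(z):=\inf\{\Psi_z(x,t)\colon(x,t)\text{ is a relay point}\}.
\]
Since the process does not explode, the infimum is attained whenever it is finite. The function $T^*$ is $(\tau/a)$-Lipschitz, which proves (i).

\paragraph{Step 2: Detecting a messenger.}
Let $E$ be a finite $(1/10)$-net of the unit sphere. For $e\in E$, $y\in\Z^d$ and $k\in\N$, a relay $j$ is an \emph{$e$-messenger at $(y,k)$} if
\[
Y^j\equiv y\text{ on }[k,k+1],\qquad(Y^j_{k-u})_{0\le u\le k}\text{ is tame},\qquad|Z^j_\tau-10ae|\le a.
\]
This is a property of $(Y^j,Z^j)$ alone and does not refer to the infection. By reversibility and~\eqref{eq:llt}, the expected number of $e$-messengers at $(y,k)$ is at least a constant $c>0$. Let $y_1,\dots,y_\tau$ be any deterministic sites and let $k_0\ge0$ be an integer. Lemma~\ref{lem:detect}, with $\E N\ge c\tau$ and $\E\bar N=\lambda\tau$, shows that there is an $e$-messenger at one of the points $(y_k,k_0+k)$, except with probability $\exp(-c\tau^{1/\nu})$.

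We apply this to $y_k=x+Z^i_{s+k}-Z^i_s$, with messengers $j\ne i$. Here, $i$ ranges over particle $0$ and the particles whose path $Y^i$ visits $B_{n^{3/\theta}}$ by time $n^2$, $x$ ranges over the sites of this ball, and $s,k_0$ over the integers in $[0,3n]$. By the Mecke formula and a union bound, the following holds with high probability. For every particle $i$, every $t\le3n$ with $t-\sigma_i\in\{0,1,2,\dots\}$ and every $e\in E$, there are $1\le k\le\tau$ and an $e$-messenger $j\ne i$ at $(X^i_{t+k},\lfloor t\rfloor+k)$.

\paragraph{Step 3: Messengers move the infection.}
In this situation, write $y=X^i_{t+k}$. Then $Y^j_{t+k}=y$, so particle $j$ is infected at time $t+k$ at the latest. Put $u=t+k-\sigma_j\ge0$. Tameness of the reversed path gives
\[
|Y^j_{\sigma_j}-y|\le a(1+u/\tau)^\chi\le a+au/\tau.
\]
The relay point of $j$ therefore has time $t+k-u+\tau$ and lies within distance $2a+au/\tau$ of $y+10ae$. In $\Psi_z$, the two terms containing $u$ cancel: an earlier infection gains as much time as it can lose in distance. We obtain, for all $z$,
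\begin{equation}\label{eq:move}
T^*(z)\le t+4\tau+\frac\tau a\max_{1\le k\le\tau}|X^i_{t+k}+10ae-z|.
\end{equation}
In the situation of (ii), apply~\eqref{eq:move} at the first time $t'\ge t$ with $t'-\sigma_i$ an integer. This gives $T^*(z)\le t+1+14\tau+2\ell\tau\le t+\Delta$, and (ii) follows.

Now let $T^*(z)\le2n$, and let $(x,t)$ be a relay point that minimises $\Psi_z$. Its relay stays in $B_{2a}(x)$ during $[t,t+\tau]$. If $|x-z|\ge10a$, some $e\in E$ satisfies $|x+10ae-z|\le|x-z|-9a$. Then~\eqref{eq:move} gives $T^*(z)\le\Psi_z(x,t)-3\tau$, a contradiction. Hence,
\begin{equation}\label{eq:near}
|x-z|<10a\qquad\text{and}\qquad T^*(z)-10\tau\le t\le T^*(z).
\end{equation}

\paragraph{Step 4: All small balls are populated.}
Let $z\in\Z^d$ with $T^*(z)\le n$, and put $t=\lceil T^*(z)+2\ell\tau/a\rceil$. For $z'\in B_{2\ell}(z)$, the Lipschitz property and~\eqref{eq:near} provide a relay point within distance $10a$ of $z'$, at a time in $[t-4\ell\tau/a-11\tau,\,t]$. By tameness and $a=o(\tau)$, this relay is at time $t$ within distance
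\[
10a+a(12+4\ell/a)^\chi\le\varrho/2
\]
of $z'$. Each relay has only one relay point, so points $z'$ at mutual distance at least $20a$ give different particles. Therefore the event
\[
\mathcal D(z,t):=\big\{\text{for each }y\in B_\ell(z),\text{ at least }c(\varrho/a)^d\text{ infected particles are in }B_\varrho(y)\text{ at time }t\big\}
\]
occurs.

\paragraph{Step 5: Local mixing.}
Now let $z\in\Z^d$ and $t\in\N$ be deterministic. The event $\mathcal D(z,t)$ depends only on the process up to time $t$. Condition on the process up to that time, and suppose that the event occurs. The infected particles then continue as independent walks. By~\eqref{eq:llt}, for every integer $k\in(\tau',2\tau']$ and every site $y\in B_\ell(z)$, the expected number of them at $y$ at time $t+k$ is at least
\[
c(\varrho/a)^d\varrho^{-d}=ca^{-d}.
\]
Let $(g_k)$ be any sequence of sites in $B_\ell(z)$. By Lemma~\ref{lem:detect} with $N=\bar N$, and by~\eqref{eq:par}, the probability that no infected particle is at $g_k$ at time $t+k$ for any such $k$ is at most
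\[
\exp\big(-c(\tau')^{1/\nu}a^{-d}\big)\le\exp(-cn^\delta).
\]
We apply this to $g_k=z$. We also apply it to $g_k=Y^i_{t+k}$ for each particle $i$ that is healthy and in $B_\ell(z)$ at time $t$, provided that these sites lie in $B_\ell(z)$. This is allowed because the future of $Y^i$ is independent of the future increments of the particles already infected. The expected number of such $i$ is at most $C\ell^d$.

Take a union bound over these $i$, over $z\in B_{2n^{3/\theta}}\cap\Z^d$ and over integers $t\le2n$. With high probability, whenever $\mathcal D(z,t)$ occurs, the site $z$ is visited by time $t+2\tau'$, and every particle whose path $Y^i$ stays in $B_\ell(z)$ during $[t,t+2\tau']$ is infected by that time. For the time $t$ of Step~4, we have $t+2\tau'\le T^*(z)+\Delta$ by~\eqref{eq:par}. This proves (iii).
\end{proof}

\end{document}
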